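\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\newcommand{\tor}{\mathrm{tor}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\charac}{char}

\begin{document}
\title{Bounds on N\'eron--Severi Torsion via Rank One Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C22; Secondary 14C20}
\keywords{N\'eron--Severi group, rank one matrix, B\'ezout's inequality}

\begin{abstract}
  Suppose that forms of degree at most $d$ cut out a smooth variety $X \hookrightarrow \PP^r$ over an arbitrary field. We give a short proof of Kweon's bound on the order of $(\NS X)_\tor$, in the stronger form $\#(\NS X)_\tor \leq 2^{(8d)^r}$. Every torsion class is represented by the image of a rank one matrix of sections of a fixed line bundle. These matrices form an open subset of an intersection of quadrics, whose components are counted by B\'ezout's theorem.
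\end{abstract}
\maketitle

\section{Introduction}
The algebraic equivalence classes of line bundles on a smooth projective variety $X$ over a field $k$ form its N\'eron--Severi group $\NS X$. The torsion subgroup $(\NS X)_\tor$ is finite, and the main theorem of Kweon \cite{Kwe} bounds its order in terms of the equations of $X$. This paper gives a simpler proof of that theorem, which is inequality \eqref{eqn:old} below. The same proof yields the sharper inequality \eqref{eqn:new}.

\begin{mainthm}
  If a smooth projective variety $X \hookrightarrow \PP^r$ is defined by forms of degree at most $d$, then
  \begin{equation}\label{eqn:new}
    \#(\NS X)_\tor \leq 2^{(8d)^r}.
  \end{equation}
  Consequently,
  \begin{equation}\label{eqn:old}
    \#(\NS X)_\tor \leq 2^{d^{r^2+2r\log_2 r}}.
  \end{equation}
\end{mainthm}

\noindent Here is the idea, for connected $X$. If $L$ represents a torsion class, then so does $L^{-1}$, and both $L(m)$ and $L^{-1}(m)$ are globally generated for $m=(d-1)\codim X$. Choose generating sections $t_j$ of the first and $s_i$ of the second. The matrix $(s_it_j)$ has rank one everywhere, and $L$ can be recovered as its image. Its entries lie in $H^0(X,\cO_X(2m))$, which does not depend on $L$. So all torsion classes occur in a single family of matrices, and the equations of this family are the $2\times2$ minors, which are quadrics.

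Poonen, Testa and van Luijk \cite[Section 8.4]{PTL} detected torsion classes by the components of a Hilbert scheme. Starting from their work, Kweon \cite[Section 5]{Kwe} obtained \eqref{eqn:old} by adapting a technique of Koll\'ar to the scheme of effective divisors of degree $m\deg X$. That count requires generic projections, an effective Nullstellensatz, a comparison of components through an incidence correspondence, and a reduction to prime divisors. Theorem~\ref{thm:count} replaces all of these steps, and it needs no Hilbert scheme or Chow variety.

Several related bounds have appeared since. Kweon \cite{Kwe2} used Hilbert schemes and Gr\"obner bases to give a much larger bound, which also controls the infinitesimal torsion of the N\'eron--Severi group scheme. Over $\mathbb{C}$, Kweon and Venkatesh \cite{KV} bounded the torsion in every cohomology group by cylindrical algebraic decomposition; their bound is triply exponential in $r$. Also over $\mathbb{C}$, Gu \cite{Gu} proved that $\#(\NS X)_\tor \leq (768g^5(g+2))^g$ for connected $X$ of sectional genus $g\geq1$. His bound is sharper than \eqref{eqn:new} in that setting, and rests on Lefschetz pencils and Diophantine approximation on abelian varieties over function fields.

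Two ingredients of our proof come from earlier work. The global generation of $L(m)$ is \cite[Lemma 3.5(a)]{Kwe}, where it is deduced from a theorem of Keeler \cite{Kee}; we include a complete proof along the same lines. Rank one matrices of products of sections are classical (see \cite{EKS}), and Anderson \cite{And} used them, under the name of Segre matrices, to construct the Jacobian of a curve. What we add is their use, in any dimension, to count algebraic equivalence classes.

Section~\ref{sec:generation} proves the global generation statement. Section~\ref{sec:matrices} counts the components of the space of matrices and deduces the theorem. Only textbook results are used without proof.

The group $\NS X$ embeds in $\NS X_{\bar k}$ \cite[Proposition 6.1]{PTL}, so, as in \cite{Kwe}, we take $k$ to be algebraically closed. Its characteristic $p$ is arbitrary, and the $p$-power torsion is included in the count.

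\section{Notation}
The integers $d$ and $r$ are positive. A projective variety means a closed subscheme $X$ of $\PP^r$, and it need not be connected or equidimensional. It is defined by forms of degree at most $d$ if such forms cut it out as a scheme. In that case $\mathscr{I}_X(d)$ is globally generated, where $\mathscr{I}_X$ is the ideal sheaf. We write $\omega_X$ for the canonical bundle of a smooth variety, and $h^0$ for $\dim_k H^0$.

The set of irreducible components of $Z$, each with its reduced structure, is $\irr(Z)$. If $T$ is a connected scheme of finite type over $k$, then the restrictions of a line bundle on $X\times T$ to the fibers $X\times\{t\}$, $t\in T(k)$, all have the same class in $\NS X$. This is the definition of algebraic equivalence.

\section{Global Generation}\label{sec:generation}
Throughout this section, $X\hookrightarrow\PP^r$ is smooth and defined by forms of degree at most $d$, and $Y$ is a connected component of $X$ of dimension $n$ and codimension $c=r-n$. We show that one twist makes every line bundle of torsion class on $Y$ globally generated.

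The tool is Mumford's criterion \cite[Lecture 14]{Mum}: a coherent sheaf $\mathscr{G}$ on $Y$ is globally generated if $H^i(Y,\mathscr{G}(-i))=0$ for all $i>0$. In positive characteristic, the following argument is due to Keeler \cite{Kee}.

\begin{lem}\label{lem:adjoint}
  If $A$ is an ample line bundle on $Y$, then $\omega_Y\otimes A(n)$ is globally generated.
\end{lem}
\begin{proof}
  It is enough to find a coherent sheaf $\mathscr{F}$ with a surjection $\mathscr{F}\to\omega_Y$ such that
  \[ H^i(Y,\mathscr{F}\otimes A(n-i))=0 \qquad\text{for } 1\leq i\leq n. \]
  Indeed, $\mathscr{F}\otimes A(n)$ is then globally generated by Mumford's criterion, and so is its quotient $\omega_Y\otimes A(n)$. Note that each $A(n-i)$ above is ample.

  If $\charac k=0$, then $\mathscr{F}=\omega_Y$ works by Kodaira vanishing. If $\charac k=p>0$, let $F\colon Y\to Y$ be the absolute Frobenius, a finite morphism. In local coordinates, the $\cO_Y$-linear trace map $F_*\omega_Y\to\omega_Y$ sends $(z_1\cdots z_n)^{p-1}dz_1\wedge\cdots\wedge dz_n$ to the generator $dz_1\wedge\cdots\wedge dz_n$ \cite[Section 1.3]{BK}. Hence it is surjective, and so are its iterates $F^e_*\omega_Y\to\omega_Y$. By the projection formula and Serre vanishing,
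  \[ H^i\bigl(Y,(F^e_*\omega_Y)\otimes A(n-i)\bigr)
     \simeq H^i\bigl(Y,\omega_Y\otimes A(n-i)^{\otimes p^e}\bigr)=0 \]
  for $1\leq i\leq n$ and $e$ large. Take $\mathscr{F}=F^e_*\omega_Y$.
\end{proof}

\begin{lem}\label{lem:twist}
  If a line bundle $L$ has torsion class in $\NS Y$, then $L(c(d-1))$ is globally generated.
\end{lem}
\begin{proof}
  Since $L$ is numerically trivial, $L(1)$ is ample by the Nakai--Moishezon criterion. Thus $\omega_Y\otimes L(n+1)$ is globally generated by Lemma~\ref{lem:adjoint}.

  The conormal bundle $\mathscr{C}=\mathscr{I}_X\otimes\cO_Y$ of $Y$ has rank $c$, and $\det\mathscr{C}\simeq\omega_Y^{-1}(-r-1)$ by adjunction \cite[II.8.20]{Har}. As a quotient of $\mathscr{I}_X(d)$, the bundle $\mathscr{C}(d)$ is globally generated. Hence so is its determinant $\omega_Y^{-1}(cd-r-1)$, and so is
  \[ \bigl(\omega_Y\otimes L(n+1)\bigr)\otimes\omega_Y^{-1}(cd-r-1)\simeq L(c(d-1)). \qedhere \]
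\end{proof}

\section{Irreducible Components of Spaces of Rank One Matrices}\label{sec:matrices}
In this section we place the torsion classes in one family and count its components. We begin with a standard form of B\'ezout's inequality (compare \cite[Section 12.3]{Ful}), which will be applied both to that family and to $X$.

\begin{lem}\label{lem:bezout}
  Let $e\geq1$. If $Z\subset\PP^N$ is the zero set of some forms of degree at most $e$, then
  \[ \sum_{W\in\irr(Z)} e^{\dim W}\deg W\leq e^N. \]
  In particular, every open subset of $Z$ has at most $e^N$ irreducible components.
\end{lem}
\begin{proof}
  Start from $\PP^N$, for which the sum is $e^N$, and impose the equations one at a time. If the next equation vanishes on a component $W$, then $W$ is unchanged. Otherwise it cuts $W$ in a possibly empty union of varieties of dimension $\dim W-1$, whose degrees add up to at most $e\deg W$ \cite[I.7.7]{Har}. So the sum never increases.
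\end{proof}

The next theorem is the main step.

\begin{thm}\label{thm:count}
  Let $Y\hookrightarrow\PP^r$ be a smooth connected projective variety of dimension $n$, let $m\geq0$, and put
  \[ N=(n+1)^2\,h^0(Y,\cO_Y(2m)). \]
  The line bundles $L$ for which both $L(m)$ and $L^{-1}(m)$ are globally generated represent at most $2^N$ classes in $\NS Y$.
\end{thm}
\begin{proof}
  Identify $\mathbb{A}^N$ with the space of matrices $a=(a_{ij})_{0\leq i,j\leq n}$ with entries in $H^0(Y,\cO_Y(2m))$, and view each matrix as a map
  \[ a\colon \cO_Y(-m)^{\oplus(n+1)}\longrightarrow\cO_Y(m)^{\oplus(n+1)}. \]
  Let $U\subset\mathbb{A}^N$ be the set of matrices such that
  \begin{enumerate}
  \item[(a)] $a_{ij}a_{i'j'}=a_{ij'}a_{i'j}$ in $H^0(Y,\cO_Y(4m))$ for all $i,j,i',j'$, and
  \item[(b)] the entries $a_{ij}$ have no common zero on $Y$.
  \end{enumerate}
  Written in a basis of $H^0(Y,\cO_Y(4m))$, condition (a) is a system of quadratic equations on $\mathbb{A}^N$. Condition (b) is open because $Y$ is proper. Thus $U$ is open in an intersection of quadrics in $\PP^N\supset\mathbb{A}^N$, and Lemma~\ref{lem:bezout} gives
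  \[ \#\irr(U)\leq 2^N. \]

  Give $U$ its reduced structure, and let $\alpha=(\alpha_{ij})$ be the universal matrix on $Y\times U$. By (b), the open sets $\{\alpha_{ij}\neq0\}$ cover $Y\times U$. On such a set, column $j$ vanishes nowhere, and by (a) column $j'$ equals $\alpha_{ij'}/\alpha_{ij}$ times column $j$. Hence $\im\alpha$ is a line bundle and is locally a direct summand of the target. Its restriction to $Y\times\{a\}$ is therefore $\im a$. It follows that the class of $\im a$ in $\NS Y$ is constant on each irreducible component of $U$.

  It remains to show that every $L$ in the statement is isomorphic to $\im a$ for some $a\in U(k)$. A globally generated line bundle on $Y$ is generated by $n+1$ sections, since $k$ is infinite and each general section lowers the dimension of the common zero locus. Choose generating sections $t_0,\dots,t_n$ of $L(m)$ and $s_0,\dots,s_n$ of $L^{-1}(m)$. The matrix $a=(s_it_j)$ satisfies (a) and (b), and it is the composite
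  \[ \cO_Y(-m)^{\oplus(n+1)}\xrightarrow{\ (t_j)\ }L\xrightarrow{\ (s_i)\ }\cO_Y(m)^{\oplus(n+1)} \]
  of a surjection and an injection. Hence $\im a\simeq L$.
\end{proof}

To estimate $N$ we use the following well-known inequality.

\begin{lem}\label{lem:sections}
  If $Y\hookrightarrow\PP^r$ is a smooth projective variety of pure dimension $n$ and $t\geq0$, then
  \[ h^0(Y,\cO_Y(t))\leq\binom{t+n}{n}\deg Y. \]
\end{lem}
\begin{proof}
  Equality holds for $n=0$. For $n>0$, Bertini's theorem \cite[II.8.18]{Har} gives a smooth hyperplane section $H$ of pure dimension $n-1$ and degree $\deg Y$. We have $h^0(Y,\cO_Y(-1))=0$ and exact sequences $0\to\cO_Y(j-1)\to\cO_Y(j)\to\cO_H(j)\to0$. By induction on $n$,
  \[ h^0(Y,\cO_Y(t))\leq\sum_{j=0}^t h^0(H,\cO_H(j))
     \leq\sum_{j=0}^t\binom{j+n-1}{n-1}\deg Y=\binom{t+n}{n}\deg Y. \qedhere \]
\end{proof}

We can now prove the bounds stated in the introduction.

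\begin{thm}\label{thm:main}
  If a smooth projective variety $X \hookrightarrow \PP^r$ is defined by forms of degree at most $d$, then
  \[ \#(\NS X)_\tor \leq 2^{(8d)^r}. \]
  Consequently,
  \[ \#(\NS X)_\tor \leq 2^{d^{r^2+2r\log_2 r}}. \]
\end{thm}
\begin{proof}
  Let $Y$ be a component of $X$ of dimension $n$, and put $c=r-n$ and $m=c(d-1)$. If $L$ has torsion class in $\NS Y$, then Lemma~\ref{lem:twist} applies to both $L$ and $L^{-1}$. Theorem~\ref{thm:count} and Lemma~\ref{lem:sections} therefore give
  \[ \log_2\#(\NS Y)_\tor\leq(n+1)^2\binom{2m+n}{n}\deg Y. \]
  Here $(n+1)^2\leq4^n$ and
  \[ \binom{2m+n}{n}=\prod_{i=1}^n\frac{2c(d-1)+i}{i}\leq d^n\binom{2c+n}{n}\leq 2^{2c+n}d^n, \]
  so $\log_2\#(\NS Y)_\tor\leq 8^r d^n\deg Y$. As $X$ is smooth, its irreducible components are disjoint and $\NS X=\prod_Y\NS Y$. By Lemma~\ref{lem:bezout},
  \[ \log_2\#(\NS X)_\tor\leq 8^r\sum_{Y\in\irr(X)}d^{\dim Y}\deg Y\leq(8d)^r. \]

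  This proves the first bound. If $d=1$ or $r=1$, then $X$ is a linear space or a finite set, so $(\NS X)_\tor=0$ and the second bound is trivial. Otherwise $8\leq d^3$ and $4\leq r+2\log_2r$, whence
  \[ (8d)^r\leq d^{4r}\leq d^{r^2+2r\log_2r}. \qedhere \]
\end{proof}

\end{document}
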